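\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{First-order phase transition in quantum $p$-spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $N$ quantum spins whose $z$-components interact through a Gaussian $p$-tensor, $p\geq3$, and apply a transverse field. Dobrosavljevi\'c and Thirumalai predicted in 1990 that for large $p$ a first-order transition separates a quantum paramagnet from a classical paramagnet and a spin glass. Until now this picture was proved only in the limit $p\to\infty$. We prove it for every large fixed $p$, uniformly down to zero temperature. We compute the free energy exactly in the whole quantum paramagnetic phase, and we obtain the $1/p$ corrections to the free energy in all three phases and to the first-order line. For every $p\geq32$, the ground state energy has a kink at which the spectral gap is exponentially small in $N$. For every $p\geq3$, there is no glass order above the classical critical temperature, and none at any temperature if the field is strong. Our starting point is to read the quantum partition function as the likelihood ratio of a random tensor with a continuum of dependent spikes.
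\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the phase diagram of the $p$-spin glass in a transverse magnetic field. The expected answer is easiest to explain in a simpler model, the quantum random energy model (QREM). Its Hamiltonian on $(\mathbb C^2)^{\otimes N}$ is
\[
H_N=-U-b\sum_{i=1}^NS_i^x,
\]
where $S_i^x$ flips the $i$-th spin and $U$ is diagonal with independent $\mathcal N(0,N)$ entries. Goldschmidt \cite{Gold} predicted, and Manai-Warzel \cite{MW20} proved, that the limiting free energy is the larger of the two values obtained by deleting one term of $H_N$. In a weak field the system behaves classically: it is a paramagnet at high temperature and a glass at low temperature. At a critical field the transverse magnetization jumps, and the system becomes a quantum paramagnet. The minimal spectral gap is exponentially small, see J\"org-Krzakala-Kurchan-Maggs \cite{JKKM} and Adame-Warzel \cite{AW}. For this reason the QREM is the standard example of a first-order transition that obstructs quantum annealing.

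The QREM contains interactions of all orders. In the quantum $p$-spin glass, $U$ is instead a Gaussian polynomial of fixed degree $p$, so that each interaction involves $p$ spins. Using replicas, Dobrosavljevi\'c-Thirumalai \cite{DT} argued that the three phases and the first-order transition persist for large finite $p$, and they computed corrections of order $1/p$. First-order transitions are now expected in many random optimization problems in a transverse field, see Nieuwenhuizen-Ritort \cite{NR} and Bapst-Foini-Krzakala-Semerjian-Zamponi \cite{BFKSZ}.

Finite $p$ is considerably harder than the QREM. Kouraich-Manai-Warzel \cite{KMW} proved that the free energy tends to that of the QREM as $p\to\infty$, and they left the $1/p$ corrections as a conjecture. Smooth convex functions can converge to a function with a kink, so this convergence does not give a transition for any fixed $p$. Moreover, the disorder now contributes to the free energy of the quantum paramagnet. At low temperature this contribution cannot be found from the expected partition function, which is dominated by rare disorder.

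We prove the predicted first-order transition and the predicted corrections for all large $p$. On the strong-field side of the transition, the free energy is given exactly by a variational problem for a single spin, and there is no glass order. The required size of $p$ stays bounded as the temperature tends to zero.

Our approach comes from the work of Chen-Handschy-Lerman \cite{CHL} on random tensors with several spikes. They identify the likelihood ratio of such a tensor with the partition function of a re-centered $p$-spin model with vector spins, and they find its high-temperature regime by constraining the self-overlap matrix. In the path representation of the quantum model, each imaginary time $t$ contributes one spike $\s(t)^{\otimes p}$. We show that both paramagnets are regimes in which this family of spikes carries no extensive information, although the two regimes require different priors.

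\section{Main Results}

Section \ref{sec:set} defines the model. Section \ref{sec:allp} contains the results that hold for every $p\geq3$, and Section \ref{sec:large} describes the phase diagram for large $p$. Section \ref{sec:gap} treats the spectral gap. The remaining subsections discuss earlier work, the method, and the plan of the proofs.

\subsection{Settings and Definitions}\label{sec:set}

Let $p\geq3$ and $\xi(r)=r^p$. For $m\in\mathbb R^N$, set
\[
U(m)=\kappa_N\sum_{|I|=p}g_Im_I,\qquad m_I=\prod_{i\in I}m_i,\qquad \kappa_N=\sqrt{p!/N^{p-1}},
\]
where $I\subseteq\{1,\dots,N\}$ and the $g_I$ are independent standard Gaussians. With $S_i^x,S_i^z$ the Pauli matrices, define
\[
H_N=-JU(S^z)-b\sum_{i=1}^NS_i^x,\qquad Z_N=\Tr e^{-\beta H_N},\qquad f_N(\beta,J,b)=\frac{\E\log Z_N}{\beta N}.
\]
We take $J=1$ and $b>0$ unless stated otherwise. The Gibbs state is $\varrho_N=e^{-\beta H_N}/Z_N$, and the glass order parameter is
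\[
q_N=\frac1{N^2}\sum_{i,j=1}^N\E\bigl(\Tr\varrho_NS_i^zS_j^z\bigr)^2.
\]

For even $p$ the sequence $f_N$ converges \cite{MW24}. To cover odd $p$ as well, we fix an arbitrary subsequence along which $f_N$ converges for all parameters. One exists because $\beta f_N$ is uniformly Lipschitz in $(\beta J,\beta b)$. All limits in $N$ are taken along this subsequence, and $f=\lim f_N$. The function $f$ is convex in $(J,b)$ and even in each of these variables. We write $e(b)=\lim_{\beta\to\infty}f$, so that $-e(b)$ is the ground state energy per spin.

The QREM is described by the quantities
\[
f_0(b)=\frac1\beta\log(2\cosh\beta b),\qquad\beta_*=\sqrt{2\log2},\qquad u_0=\min(\beta,\beta_*),\qquad f_*=\frac{u_0}2+\frac{\log2}{u_0}.
\]
Its free energy is $\max(f_*,f_0(b))$, and its critical field $b_*>0$ solves $f_0(b_*)=f_*$.

We also need a model of one spin. Let $\T=\mathbb R/\beta\mathbb Z$, and let $|t|$ be the distance from $t$ to $0$ in $\T$. Let $\nu$ be the law of a path $\s:\T\to\{-1,1\}$ that starts from a uniform sign and jumps at the points of a Poisson process of rate $b$, conditioned to have an even number of points. For a bounded even function $L\geq0$ on $\T$, define a probability measure $\mu_L$, a number $\Lambda(L)$, and a function $T(L)$ by
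\[
\mu_L(d\s)=\exp\Bigl(\frac12\iint L(s-t)\s(s)\s(t)\,ds\,dt-\Lambda(L)\Bigr)\nu(d\s),\qquad T(L)(t)=\int\s(0)\s(t)\,\mu_L(d\s).
\]
For an even measurable $\rho:\T\to[0,1]$, set
\[
\cP(\rho)=\Lambda\bigl(J^2\xi'(\rho)\bigr)-\frac{\beta J^2(p-1)}2\int_\T\rho^p\,dt,\qquad
\cD=\Bigl\{\rho:\int_\T\min(|t|,b^{-1})\,J^2\xi'(\rho)\,dt\leq\delta\Bigr\}.
\]
Here $\delta>0$ is the universal constant of Lemma \ref{lem:one} below.

\subsection{Main Results for the Paramagnetic Phases}\label{sec:allp}

Let $\beta_p$ be the critical inverse temperature of the classical model, that is, the largest $\beta$ for which $\beta f(\beta,1,0)=\log2+\beta^2/2$. Our first result shows that a transverse field never raises the glass temperature.

\begin{theorem}\label{thm:high}
Let $p\geq3$ and $\beta<\beta_p$. For every $b>0$, we have $\E|Z_N/\E Z_N-1|\to0$ and $q_N\to0$.
\end{theorem}

The second result shows that a strong field removes the glass at all temperatures.

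\begin{theorem}\label{thm:strong}
There is a universal constant $b_0$ such that for $p\geq3$ and $b\geq b_0$, we have $q_N\to0$ for every $\beta\in(0,\infty)$. If moreover $\beta\geq1/2$, then
\begin{equation}\label{eq:QP}
f=f_0(b)+\frac1\beta\max_{\rho\in\cD}\cP(\rho),
\end{equation}
and every maximizer $Q$ satisfies $Q=T(\xi'(Q))$.
\end{theorem}

The constraint in \eqref{eq:QP} cannot be dropped at low temperature, because $\cP(1)$ grows like $\beta^2/2$.

\subsection{Main Results for the Phase Diagram}\label{sec:large}

\begin{theorem}\label{thm:main}
For every $\beta_0>0$ there is $p_0$ such that, for $p\geq p_0$ and $\beta_0\leq\beta<\infty$, there is a field $b_c$ with the following properties. All implied constants depend only on $\beta_0$.
\begin{enumerate}
\item[$(i)$] If $b>b_c$, then \eqref{eq:QP} holds, $q_N\to0$, and
\[
f=f_0(b)+\frac1{2pb\tanh\beta b}+O(p^{-2}).
\]
\item[$(ii)$] If $b<b_c$, then
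\[
f=f_*+\frac{b^2}{2pu_0}+O(p^{-2}\log p).
\]
\item[$(iii)$] The transition at $b_c$ is of first order: the one-sided derivatives there satisfy $\partial_b^-f=O(p^{-1/2})$ and $\partial_b^+f\geq\tanh\beta b_c-O(p^{-1/4})$. Its location is
\[
b_c=b_*+\frac1{2p\tanh\beta b_*}\Bigl(\frac{b_*^2}{u_0}-\frac1{b_*\tanh\beta b_*}\Bigr)+O(p^{-2}\log p).
\]
\item[$(iv)$] Let $0<\eta<1$, and let $p$ be large enough in terms of $\eta$ and $\beta_0$. If $b<b_c$ and $\beta\geq\beta_*$, then $\liminf_Nq_N\geq1-\beta_*/\beta-\eta$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:high}, this exhibits the three phases. The region $b>b_c$ is the quantum paramagnet. The region $b<b_c$ is a classical paramagnet for $\beta<\beta_p$ and a glass for $\beta>\beta_*/(1-\eta)$. Note that $\beta_p\to\beta_*$ as $p\to\infty$. Since $0\leq f-e\leq\beta^{-1}\log2$ and the constants are uniform in $\beta$, the expansions and the jump pass to the ground state energy.

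\subsection{Byproduct: Result for the Spectral Gap}\label{sec:gap}

At zero temperature we can make the size of $p$ explicit. Let $\Delta_N(b)$ be the difference between the two lowest eigenvalues of $H_N$. For even $p$ we first restrict $H_N$ to the vectors that are invariant under the global spin flip. This subspace contains the ground state, and the restriction removes the trivial near-degeneracy caused by the symmetry.

\begin{theorem}\label{thm:gap}
Let $p\geq32$. Then $e$ is not differentiable at some $b_\infty\in[0.6,3]$. There are $c>0$ and random fields $b_N$ such that, almost surely, $b_N\to b_\infty$ and $\Delta_N(b_N)\leq e^{-cN}$ for all large $N$.
\end{theorem}

\begin{remark}\rm
The zero-temperature transition is expected to be of first order for all $p\geq3$. We do not prove this for $p<32$. We also locate the boundary between the classical paramagnet and the glass only within a window that closes as $p\to\infty$.
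\end{remark}

\subsection{Previous Results}

{\noindent\bf Quadratic Case: $\boldsymbol{p=2}$.} Leschke-Rothlauf-Ruder-Spitzer \cite{LRRS} proved that the quenched and annealed free energies agree above the classical critical temperature. Leschke-Manai-Ruder-Warzel \cite{LMRW} proved glass order in a weak field at low temperature. Recently, Manai-Warzel proved the absence of glass order in a strong field by means of correlation inequalities \cite{MW26b}, and studied the phase boundary of a self-overlap-corrected version of the model \cite{MW26a}.

\smallskip
{\noindent\bf Higher Order Case: $\boldsymbol{p\geq3}$.} The argument of \cite{LMRW} gives a glass phase for every $p$, in a region of parameters that shrinks as $p$ grows. Theorem \ref{thm:main} $(iv)$ reaches the first-order line. For even $p$, Manai-Warzel \cite{MW24} proved a Parisi formula with an operator-valued order parameter, following Adhikari-Brennecke \cite{AB} for $p=2$. Formula \eqref{eq:QP} evaluates this free energy in the quantum paramagnet, and we do not use the Parisi formula to prove it. The closest work to Theorem \ref{thm:main} is \cite{KMW}, which gives $f=\max(f_*,f_0(b))+o(1)$ as $p\to\infty$. To our knowledge, neither a first-order transition nor the $1/p$ terms had been established at finite $p$.

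\smallskip
{\noindent\bf Other Related Works.} Chen \cite{Chen} identified $\beta_p$ with the detection threshold of a tensor with one Rademacher spike, and \cite{CHL} extended this to general priors and several independent spikes. We use Talagrand's lower bound on $\beta_p$ \cite{Tal}. The count of pairs in the proof of Theorem \ref{thm:main} $(iv)$ is the usual overlap gap argument, see Gamarnik-Jagannath-K{\i}z{\i}lda\u g \cite{GJK}.

\subsection{Our Approach}

At high temperature we regard $Z_N/\E Z_N$ as a likelihood ratio, as in \cite{CHL}. The corresponding spiked tensor is a noisy function of a tensor with one Rademacher spike, and this proves Theorem \ref{thm:high}.

In the quantum paramagnet, $\E Z_N$ may be far too large. We therefore fix the self-overlap near a solution $Q$ of the one-spin equation. Under this constraint, the partition function is an explicit constant times that of the re-centered model of \cite{CHL} with prior $\mu_{\xi'(Q)}$. A second moment estimate, combined with concentration as in Frieze \cite{Frieze}, gives the lower bound in \eqref{eq:QP}.

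The upper bound requires us to exclude all other self-overlaps, uniformly in $\beta$. We first couple the spins weakly to harmonic oscillators. Perturbations are a standard way to make the self-overlap concentrate, see \cite{HBC}. Ours preserves reflection positivity \cite{FILS}, which forces the self-overlap to be stationary and monotone in time. We then bound the slowly varying part of the spike by the injective norm of the noise, and anneal only the remainder.

The jump has a separate source. The operator $S_i^x$ anticommutes with the part of $U$ that involves spin $i$. This gives an uncertainty relation, by which the interaction energy and the transverse magnetization cannot both be large.

\subsection{Structure of the Rest of the Paper}

Section \ref{sec:path} introduces the path representation and states the auxiliary results. From these, Section \ref{sec:proofs} derives Theorems \ref{thm:high}--\ref{thm:main} and Section \ref{sec:gapproof} derives Theorem \ref{thm:gap}. Section \ref{sec:local} proves the estimates on local fields. Sections \ref{sec:self} and \ref{sec:QP} analyze the quantum paramagnet. The appendix treats the one-spin model.

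\section{Path-valued $p$-spin Models}\label{sec:path}

\subsection{The Path Representation}

For paths $\s=(\s_1,\dots,\s_N)$, let $X_N(\s)=\int_\T U(\s(t))\,dt$. The Feynman-Kac formula \cite{LRRS} reads
\[
Z_N=(2\cosh\beta b)^N\int e^{JX_N(\s)}\nu^{\otimes N}(d\s).
\]
Write $\la\cdot\ra$ for the average over independent samples $\s^1,\s^2$ from the Gibbs measure, which is proportional to $e^{JX_N}\nu^{\otimes N}$. This measure is invariant under rotations of $\T$, and the law of $\s(0)$ is the diagonal of $\varrho_N$. Define
\[
R_{\ell\ell'}(s,t)=\frac1N\sum_{i=1}^N\s_i^\ell(s)\s_i^{\ell'}(t).
\]
Then $q_N=\E\la R_{12}(0,0)^2\ra$. Uniformly over $m,m'\in[-1,1]^N$,
\begin{equation}\label{eq:cov}
\E U(m)U(m')=N\xi(m\cdot m'/N)+O(1).
\end{equation}
On the sphere $|m|^2=N$ we have $\E U(m)^2\leq N$ and $\E(U(m)-U(m'))^2\leq p|m-m'|^2$. In particular, $\E\max_{\{-1,1\}^N}U\leq\beta_*N$. By the Sudakov-Fernique inequality, concentration and homogeneity, outside an event of exponentially small probability,
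\begin{equation}\label{eq:norm}
\max_{\{-1,1\}^N}|U|\leq1.178N,\qquad |U(m)|\leq2\sqrt p\,N\bigl(|m|^2/N\bigr)^{p/2}\quad\text{for all }m\in\mathbb R^N.
\end{equation}
Gaussian concentration also gives
\begin{equation}\label{eq:conc}
\PP\bigl(|\log Z_N-\E\log Z_N|\geq Nt\bigr)\leq2e^{-Nt^2/(2\beta^2J^2)}.
\end{equation}
Hence $(\beta N)^{-1}\log Z_N\to f$ almost surely, simultaneously for all parameters.

\begin{lemma}\label{lem:jumps}
Given $C,\eta>0$, there is $\eps>0$ with the following property. Under any law with density at most $e^{CN}$ with respect to $\nu^{\otimes N}$, the probability that some arc of length $\eps$ contains more than $\eta N$ jumps is $O(e^{-N})$.
\end{lemma}

\begin{proof}
It suffices to consider $O(\beta/\eps)$ fixed arcs of length $2\eps$. The parity condition has probability at least $1/2$ for each path. By the Poisson tail bound, each arc contributes at most $e^{CN}2^N(2eb\eps/\eta)^{\eta N}$.
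\end{proof}

On the event \eqref{eq:norm}, this lemma applies to the Gibbs measure.

\subsection{The Quantum Paramagnetic Regime}

The next result says that the system is a quantum paramagnet whenever its interaction energy is small compared with the field. It is proved in Section \ref{sec:QP}.

\begin{prop}\label{prop:QP}
For every $\beta_1>0$ there are $\eps_0,C>0$ such that the following holds. Assume that $p\geq3$, $J=1$, and
\[
b\geq1/2,\qquad\beta b\geq\beta_1,\qquad pb^2\geq1/\eps_0,\qquad\partial_J^+f\leq\eps_0b.
\]
Then \eqref{eq:QP} holds, every maximizer satisfies $Q=T(\xi'(Q))$, $q_N\to0$, and
\[
\Bigl|f-f_0(b)-\frac1{2pb\tanh\beta b}\Bigr|\leq\frac C{bp^2}.
\]
\end{prop}

\subsection{Local Fields and Equilibrium Triples}

For $\s\in\{-1,1\}^N$, let $h_i(\s)=\kappa_N\sum_{I\ni i}g_I\s_I$. Then $\sum_ih_i=pU$, and $h_i$ changes sign when spin $i$ is flipped. We identify functions of $\s$ with diagonal operators. Set
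\[
\omega(y)=\sqrt{1+y^2}-y,\qquad \Gamma(u)=\Bigl(\frac{3.7}{3.7+pu^2}\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:local}
For every $\lambda>0$, we have $S_i^x\leq\omega(\lambda h_i)$. Outside an event of exponentially small probability,
\begin{equation}\label{eq:fields}
\sum_i\bigl(h_i(\s)-pU(\s)/N\bigr)^2\leq3.7pN\quad\text{for all }\s.
\end{equation}
If \eqref{eq:fields} holds, then for each $u>0$ there is $\lambda=\lambda(u,p)$ such that $\sum_i\omega(\lambda h_i)\leq N\Gamma(u)$ on $\{U\geq uN\}$.
\end{lemma}

Fix $\beta<\infty$. At a point $(J,b)\in(0,\infty)^2$ where $f$ is differentiable, put $(u,x)=\nabla f$ and $s=\beta(f-Ju-bx)$. These are the interaction energy, the transverse magnetization and the entropy per spin. An \emph{equilibrium triple} at $b$ is any limit of such triples $(u,x,s)$ along points that tend to $(1,b)$. It satisfies $u,x\geq0$ and
\begin{equation}\label{eq:triple}
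f=u+bx+s/\beta.
\end{equation}
The subdifferential of $f$ at $(1,b)$ is the convex hull of the corresponding pairs $(u,x)$ \cite[Theorem 25.6]{Rock}.

\begin{prop}\label{prop:triple}
Every equilibrium triple satisfies $u\leq\beta_*$, $0\leq s\leq\log2$, and the following.
\begin{enumerate}
\item[$(i)$] $b'x+s/\beta\leq f_0(b')$ for every $b'\geq0$.
\item[$(ii)$] $ux\leq2/\sqrt p$.
\item[$(iii)$] Let $0<c<1$, and let $p$ be large in terms of $c$. If $u\geq c$ and $0<a\leq1/c$, then
\[
s+\frac{u^2}2+ax\leq\log2+\frac{a^2}{2pu^2}+C(c)\frac{\log p}{p^2}.
\]
\end{enumerate}
In addition, at any $(J,b)$, the distance from $U(\s(0))/N$ to $[\partial_J^-f,\partial_J^+f]$ tends to zero in Gibbs probability, for almost every realization of the disorder.
\end{prop}

Both statements are proved in Section \ref{sec:local}.

\subsection{The Classical Model}

Let $\cH$ be the binary entropy function, and let $I(t)=\log2-\cH((1-t)/2)\geq t^2/2$. In our normalization, Talagrand \cite{Tal} proved that
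\[
\beta_p^2\geq\inf_{0<t<1}(1+t^{-p})I(t).
\]
Thus $\beta_p^2\geq1/2$ for all $p\geq 3$. It also follows that
\begin{equation}\label{eq:betap}
\beta_p^2\geq2\log2-2e^{-p/4}\quad\text{for }p\geq32.
\end{equation}
Indeed, write $t=1-2\eps$ and $\ell=\log2-e^{-p/4}$, and note that $\cH(\eps)\leq p\eps/4+e^{-p/4}$. If $p\eps\leq1$, then $(1+t^{-p})I(t)\geq(2+2p\eps)(\ell-p\eps/4)\geq2\ell$. If $p\eps>1$, then $t^{-p}I(t)\geq e^{2(p-2)/p}/2>2\log2$.

Since $\beta f(\beta,J,0)$ is a convex function of $\beta J$, it lies above its tangents. Hence
\begin{equation}\label{eq:classical}
f(\beta,J,0)\geq J\bar u+\frac1\beta\Bigl(\log2-\frac{\bar u^2}2\Bigr)\quad\text{for }0\leq\bar u\leq\beta_p.
\end{equation}
For $\bar u=\min(u_0,\beta_p)$ and $J=1$, the right-hand side is $f_*-O(e^{-p/4})$, uniformly in $\beta\geq\beta_0$.

\section{Establishing the Phase Diagram}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:high} and \ref{thm:strong}}

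We use the following result of \cite{Chen}, which is the Rademacher case of \cite[Theorems 2.1 and 3.1]{CHL}. Let $W$ be the symmetrization of a $p$-tensor with i.i.d.\ standard Gaussian entries, let $\zeta$ be uniform on $\{-1,1\}^N$, and let $W'=W+\beta N^{-(p-1)/2}\zeta^{\otimes p}$. If $\beta<\beta_p$, then $d_N:=d_{TV}(W,W')\to0$. Moreover, the mean square overlap $q_N^{\rm cl}$ of the classical Gibbs measure with disorder $W$ tends to zero.

\begin{proof}[\bf Proof of Theorem \ref{thm:high}]
Put $c_I(\s)=\int_\T\s_I(t)\,dt$. Let $\tilde\nu$ be the probability measure proportional to $\exp(\kappa_N^2\sum_Ic_I^2/2)\,\nu^{\otimes N}$. Sample $\s$ from $\tilde\nu$ and set $Y_I=g_I+\kappa_Nc_I(\s)$. As a function of the disorder, $Z_N/\E Z_N$ is the density of $Y$ with respect to the law of $g$. The conditional law of $\s$ given $Y$ is the Gibbs measure with disorder $Y$.

Write $\s_i(t)=\zeta_i\tau_i(t)$ with $\zeta=\s(0)$. Since $c_I(\s)=\zeta_Ic_I(\tau)$, the vector $\zeta$ is uniform and independent of $\tau$ under $\tilde\nu$. The entries of $W'$ with distinct indices satisfy $\sqrt{p!}\,W_I'=g_I+\beta\kappa_N\zeta_I$ in law. So we can generate $Y$ from $W'$ by sampling $\tau$ and a standard Gaussian array $g'$ independently, and setting
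\[
Y_I=\theta_I\sqrt{p!}\,W'_I+\sqrt{1-\theta_I^2}\,g_I',\qquad\theta_I=c_I(\tau)/\beta\in[-1,1].
\]
This gives the correct joint law of $(\zeta,Y)$. Applied to $W$, the same operation gives a standard Gaussian array. By data processing,
\[
\tfrac12\E|Z_N/\E Z_N-1|=d_{TV}(g,Y)\leq d_N.
\]
We now change the law of the disorder twice and apply Jensen's inequality in between:
\[
q_N\leq\frac1{N^2}\sum_{i,j}\E\,\E[\zeta_i\zeta_j|Y]^2+d_N\leq\frac1{N^2}\sum_{i,j}\E\,\E[\zeta_i\zeta_j|W']^2+d_N\leq q_N^{\rm cl}+2d_N.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:strong}]
For $\beta<1/2$, apply Theorem \ref{thm:high}. For $\beta\geq1/2$, apply Proposition \ref{prop:QP} with $\beta_1=1/4$. Its hypotheses hold once $b$ exceeds a universal constant, because $\partial_J^+f\leq\beta_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Constants in this subsection depend only on $\beta_0$, and $p$ is large.

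\smallskip
{\noindent\bf Step 1: Two kinds of triples.} Convexity, evenness and \eqref{eq:classical} give $f\geq f_0(b)$ and $f\geq f_*-O(e^{-p/4})$. Also $f_*\geq f_0(1)$. For $\beta\leq\beta_*$ this is the inequality $\log\cosh\beta\leq\beta^2/2$, and for larger $\beta$ it holds because $f_0(1)$ decreases in $\beta$. Use \eqref{eq:triple} and Proposition \ref{prop:triple} $(i)$ with $b'=b/2$. Treating $b\geq1/2$ and $b<1/2$ separately, we obtain
\[
u+\frac{bx}2\geq f-f_0(b/2)\geq\frac14\tanh(\beta_0/4)\max(1,b).
\]
Hence $\max(u,x)\geq c_0:=\frac16\tanh(\beta_0/4)$. Let $\eps_p=2/(c_0\sqrt p)<c_0$. By Proposition \ref{prop:triple} $(ii)$, each triple is of exactly one of two kinds:
\[
\text{classical: }u\geq c_0\text{ and }x\leq\eps_p;\qquad\text{quantum: }x\geq c_0\text{ and }u\leq\eps_p.
\]
If $b\leq1/2$, then $u\geq f-f_0(b)\geq f_0(1)-f_0(1/2)-O(e^{-p/4})>\eps_p$, so the triple is classical. For a classical triple, $b\leq f\leq\beta_*+b\eps_p+\beta_0^{-1}\log2$, so $b\leq C$. Now $x$ is a subgradient of the convex function $b\mapsto f$, and is therefore monotone in $b$. It follows that there is $b_c\in[1/2,C]$ such that all triples are classical for $b<b_c$ and quantum for $b>b_c$.

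\smallskip
{\noindent\bf Step 2: Proof of $(i)$.} For $b>b_c$ we have $\partial_J^+f\leq\eps_p$. Proposition \ref{prop:QP} applies with $\beta_1=\beta_0/2$.

\smallskip
{\noindent\bf Step 3: Proof of $(ii)$.} Let $b<b_c$. Since $s\geq0$ and $u_0\leq\beta$, we have $f\leq u+(s+u_0bx)/u_0$. Proposition \ref{prop:triple} $(iii)$ with $a=u_0b$ gives
\begin{equation}\label{eq:upcl}
f\leq f_*-\frac{(u-u_0)^2}{2u_0}+\frac{u_0b^2}{2pu^2}+C\frac{\log p}{p^2}.
\end{equation}
The third term is at most $b^2/(2pu_0)+C|u-u_0|/p$. Maximizing over $u$ proves the upper bound.

For the lower bound, let $y=b/(pu_0)$ and $m=\sqrt{1-y^2}$. Draw $\s\in\{-1,1\}^N$ from a law $\pi$, and put spin $i$ in the pure state in which $S_i^z$ has mean $m\s_i$ and $S_i^x$ has mean $y$. In the resulting mixed state, $-H_N$ has mean $m^p\E_\pi U+Nby$. A measurement of $S^z$ returns $\s$ with independent errors of probability $(1-m)/2=O(p^{-2})$. By Holevo's bound, the entropy of the state is at least the mutual information between $\s$ and this measurement. The latter is at least the Shannon entropy of $\pi$ minus $N\cH((1-m)/2)$. We apply the Gibbs variational principle, optimize over $\pi$, and use \eqref{eq:classical} with $m^p\geq1-py^2/2$. This gives
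\[
f\geq f(\beta,m^p,0)+by-C\frac{\log p}{p^2}\geq f_*-\frac{pu_0y^2}2+by-C'\frac{\log p}{p^2},
\]
which is the required bound.

\smallskip
{\noindent\bf Step 4: Proof of $(iii)$.} Step 1 gives $\partial_b^-f\leq\eps_p$ at $b_c$. For $b>b_c$, Proposition \ref{prop:triple} $(i)$ gives $f_0(b)\leq f\leq u+\theta x+f_0(b-\theta)$ for $0<\theta<b$. Thus $x\geq\tanh\beta(b-\theta)-\eps_p/\theta$. Take $\theta=p^{-1/4}$, and note that $f_0''$ is bounded on $[1/4,\infty)$ uniformly in $\beta$. This proves the bound on $\partial_b^+f$. By continuity, the expansions in $(i)$ and $(ii)$ both hold at $b_c$. Equating them gives $b_c-b_*=O(1/p)$, and a Taylor expansion at $b_*$ gives the stated formula.

\smallskip
{\noindent\bf Step 5: Proof of $(iv)$.} Here $u_0=\beta_*$. By \eqref{eq:upcl} and $(ii)$, every triple has $u\geq\beta_*-C/\sqrt p$. Put $u_1=\beta_*-2C/\sqrt p$. By the last assertion of Proposition \ref{prop:triple}, $U(\s(t))\geq u_1N$ with probability tending to one, at any finite set of times.

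Consider pairs of points in $\{U\geq u_1N\}$ whose Hamming distance lies in $[\eta N/(2p),\eta N/p]$. Their overlap $r$ satisfies $r^p\leq e^{-\eta}$. By \eqref{eq:cov}, their expected number is at most
\[
\exp N\Bigl(\log2+\cH(\eta/p)-\frac{u_1^2}{1+e^{-\eta}}+o(1)\Bigr),
\]
which tends to zero if $p$ is large in terms of $\eta$. Fix $t\in\T$. By Lemma \ref{lem:jumps}, there is a finite grid containing $0$ and $t$ such that, with probability tending to one, each cell has fewer than $\eta N/(2p)$ jumps. Along this grid, the distance from $\s(0)$ cannot cross the forbidden interval. So $\xi(R_{11}(0,t))\geq(1-\eta/p)^p\geq1-\eta$ with probability tending to one. Gaussian integration by parts now yields
\[
\beta_*\geq\frac{\E\la U(\s(0))\ra}N=\int_\T\E\bigl\la\xi(R_{11}(0,t))-\xi(R_{12}(0,t))\bigr\ra\,dt+o(1)\geq\beta(1-\eta-q_N)-o(1).
\]
In the last step we used $\xi(r)\leq r^2$ and rotation invariance. \qed

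\section{Establishing the Gap Estimate}\label{sec:gapproof}

We prove Theorem \ref{thm:gap}. Write $\s^{(i)}$ for $\s\in\{-1,1\}^N$ with spin $i$ flipped. If $\eps=\eps(p)>0$ is small, then almost surely, for all large $N$, the bounds \eqref{eq:norm} and \eqref{eq:fields} hold together with the following.
\begin{itemize}
\item $\max U\geq1.176N$. This follows from \eqref{eq:betap}, \eqref{eq:classical} with $\beta\to\infty$, and concentration.
\item $|U(\s)-U(\s')|\leq0.005N$ whenever $\dist(\s,\s')\leq2\eps N$. This is a union bound over at most $4^N$ Gaussians of variance at most $8p\eps N$.
\item Fewer than half of the configurations satisfy $U>N/2$, by Markov's inequality.
\end{itemize}

Let $E(b)$ be the top eigenvalue of $A=-H_N$, and let $\psi$ be its positive unit eigenvector. Testing with a constant vector and with a basis vector gives $E(b)\geq N\max(b,1.176)$. For every real function $v$, the eigenvalue equation gives
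\begin{equation}\label{eq:dirichlet}
\bigl(v\psi,(E(b)-A)v\psi\bigr)=\frac b2\sum_{\s,i}\psi(\s)\psi(\s^{(i)})\bigl(v(\s)-v(\s^{(i)})\bigr)^2.
\end{equation}

{\noindent\bf Step 1: A barrier.} For $p\geq32$ we have $\Gamma(0.495)<0.567$. By Lemma \ref{lem:local}, on vectors supported in $\mathcal B=\{|U/N-1/2|\leq0.005\}$,
\[
A\leq N(0.505+0.567b)\leq\Bigl(\frac{0.505}{1.176}+0.567\Bigr)E(b)\leq E(b)-0.003bN.
\]

{\noindent\bf Step 2: An Agmon estimate.} Let $\mathcal S$ consist of the endpoints of the edges between $\{U>N/2\}$ and its complement. Set $\phi=0.03(\eps N-\dist(\cdot,\mathcal S))_+$ and $v=e^\phi-1$. The function $v$ is supported in $\mathcal B$. Across an edge, $(v-v')^2\leq0.001e^{\phi+\phi'}$. Step 1 and \eqref{eq:dirichlet} give
\[
0.003bN\|v\psi\|^2\leq0.0005bN\|e^\phi\psi\|^2\leq0.001bN\bigl(\|v\psi\|^2+1\bigr).
\]
Hence $\|v\psi\|\leq1$, and $\sum_{\s\in\mathcal S}\psi(\s)^2\leq(e^{0.03\eps N}-1)^{-2}=:\alpha_N$ for every $b>0$.

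\smallskip
{\noindent\bf Step 3: The crossing.} The mass of $\psi^2$ on $\{U>N/2\}$ is continuous in $b>0$. It tends to one as $b\downarrow0$, and to a number less than $1/2$ as $b\to\infty$. Let $b_N$ be the first field at which it equals $1/2$. At $b=b_N$, set
\[
\psi_+=\sqrt2\,1_{\{U>N/2\}}\psi,\qquad\psi_-=\sqrt2\,1_{\{U\leq N/2\}}\psi.
\]
The unit vector $(\psi_+-\psi_-)/\sqrt2$ is orthogonal to $\psi$, and it is flip invariant when $p$ is even. By \eqref{eq:dirichlet}, $\Delta_N(b_N)\leq2b_NN\alpha_N$. The same bound holds for $E(b_N)-(\psi_\pm,A\psi_\pm)$.

Let $x_\pm=N^{-1}\sum_i(\psi_\pm,S_i^x\psi_\pm)$. Lemma \ref{lem:local} gives $x_+\leq\Gamma(1/2)<0.563$. So $b_N\leq1.178+(0.563+2\alpha_N)b_N$, which implies $b_N\leq3$ and proves the gap estimate. On the other hand,
\[
\tfrac12+b_Nx_-\geq\max(b_N,1.176)-o(1).
\]
Thus $b_N\geq0.6$ and $x_-\geq1-0.5/1.176-o(1)>0.574$ for large $N$. Using $\psi_\pm$ as trial vectors,
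\[
E(b)/N\geq E(b_N)/N+(b-b_N)x_\pm-o(1)\quad\text{for all }b.
\]
Almost surely, $E(\cdot)/N\to e$ locally uniformly. So at every limit point of $(b_N)$, the subdifferential of $e$ contains $[0.563,0.574]$. A convex function has at most one such point, and we call it $b_\infty$. \qed

\section{Control of the Local Fields}\label{sec:local}

\subsection{Proof of Lemma \ref{lem:local}}

Since $\omega(y)\omega(-y)=1$ and $h_i(\s^{(i)})=-h_i(\s)$, every vector $\psi$ satisfies
\[
2|\psi(\s)\psi(\s^{(i)})|\leq\omega(\lambda h_i(\s))|\psi(\s)|^2+\omega(\lambda h_i(\s^{(i)}))|\psi(\s^{(i)})|^2.
\]
Summing over $\s$ proves the operator inequality.

For fixed $\s$, the Gaussian vector $(h_i)$ is exchangeable, and
\[
v_N:=\Var h_1-\Cov(h_1,h_2)=\kappa_N^2\binom{N-2}{p-1}
\]
satisfies $v_N\leq p$ and $v_N\to p$. Consequently, in law,
\begin{equation}\label{eq:hlaw}
h_i=pU/N+\sqrt{v_N}(z_i-\bar z),
\end{equation}
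where the $z_i$ are i.i.d.\ standard Gaussians independent of $U$, and $\bar z$ is their average. By the chi-square tail bound, \eqref{eq:fields} fails at a given $\s$ with probability at most $\exp(-N(2.7-\log3.7)/2)$. As $(2.7-\log3.7)/2>0.695>\log2$, a union bound applies.

Given \eqref{eq:fields}, Jensen's inequality yields
\[
\frac1N\sum_i\omega(\lambda h_i)\leq\sqrt{1+3.7p\lambda^2+y^2}-y,\qquad y=\lambda pU/N.
\]
The right-hand side decreases in $y$. At $y=\lambda pu$, its minimum over $\lambda>0$ equals $\Gamma(u)$. \qed

\subsection{Proof of Proposition \ref{prop:triple}}

Fix a realization for which the free energies converge and \eqref{eq:norm} and \eqref{eq:fields} hold for all large $N$.

We begin with the last assertion. Let $B=U/N$, and let $\bar B=X_N/(\beta N)$ be its time average. Chernoff's bound in the parameter $J$ shows that $\bar B$ approaches $[\partial_J^-f,\partial_J^+f]$ in Gibbs probability. Harris' inequality \cite{Harris}, which follows from $y\coth y\leq1+y^2/3$ in an eigenbasis of $H_N$, states that
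\[
\bigl\la(B(\s(0))-\bar B)^2\bigr\ra=\la B(\s(0))^2\ra-\la\bar B^2\ra\leq\frac\beta{12}\Tr\varrho_N[B,[H_N,B]].
\]
The only nonzero entries of the double commutator are $4bh_i(\s)^2/N^2$, in the positions $(\s,\s^{(i)})$. Its row sums, and hence its norm, are $O(1/N)$. This proves the assertion.

The remaining inequalities pass to limits, after replacing $c$ by $c/2$ in $(iii)$. So we may work at a point of differentiability. By convexity, $u$, $x$ and $s$ are then the limits of $N^{-1}\Tr\varrho_NU$, $N^{-1}\sum_i\Tr\varrho_NS_i^x$ and $-N^{-1}\Tr\varrho_N\log\varrho_N$. The bounds on $u$ and $s$ follow, and $(i)$ is the Gibbs variational principle for $-b'\sum_iS_i^x$.

Let $\pi$ be the diagonal of $\varrho_N$. We have shown that $U/N\to u$ under $\pi$. Also, $N^{-1}\sum_i\omega(\lambda h_i)$ is uniformly bounded for fixed $\lambda$. So Lemma \ref{lem:local} gives $x\leq\Gamma(u)$, which implies $(ii)$.

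For $(iii)$, recall that the entropy of $\varrho_N$ is at most that of $\pi$. Lemma \ref{lem:local} and the classical variational principle give, for every $\eps>0$,
\[
s+ax\leq\limsup_N\frac1N\log\sum_{\s:|U(\s)/N-u|\leq\eps}\exp\Bigl(a\sum_i\omega(\lambda h_i(\s))\Bigr).
\]
By Markov's inequality and the Borel-Cantelli lemma, we may replace the sum by its expectation. In \eqref{eq:hlaw}, the event $|\bar z|\leq N^{-1/2}$ is independent of $(h_i)$ and has probability greater than $1/2$. Since $\omega$ is Lipschitz, deleting $\bar z$ on this event changes the exponent by $O(\sqrt N)$. Letting $\eps\downarrow0$, we obtain
\[
s+ax\leq\log2-\frac{u^2}2+\log\E e^{a\omega(\lambda h)},\qquad h\sim\mathcal N(pu,p).
\]
Choose $\lambda=(1-\eta)u/a$ with $\eta=2\log p/(pc^2)\leq1/2$. We use $\omega(y)\leq\min(1,1/(2y))$ for $y>0$, and $\omega(y)\leq1+2|y|$ for $y\leq0$. The expectation splits into three parts.
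\begin{itemize}
\item Since $\E[h^{-1};h\geq pu/2]=(pu)^{-1}+O(p^{-2})$, the region $h\geq pu/2$ contributes at most $1+a^2/(2(1-\eta)pu^2)+O(p^{-2})$.
\item The region $0\leq h<pu/2$ contributes at most $e^{a-pu^2/8}$.
\item The region $h<0$ contributes at most $e^a\E e^{-2(1-\eta)uh}=e^{a-2\eta(1-\eta)pu^2}\leq e^ap^{-2}$.
\end{itemize}
Adding these proves $(iii)$. \qed

\section{Stationarity of the Self-overlap}\label{sec:self}

For a function $\rho$ on $\T$, let
\[
\Omega_\eps(\rho)=\Bigl\{\s^1:\sup_{s,t}|R_{11}(s,t)-\rho(s-t)|\leq\eps\Bigr\}.
\]
Set $V=\beta^{-1}\int_\T R_{12}(t,t)^2dt$, so that $\E\la V\ra=q_N$. Call a sequence of events $\Omega$ \emph{negligible} if $\E\la1_\Omega\ra$ is exponentially small in $N$. The following result holds for all values of the parameters.

\begin{prop}\label{prop:self}
Let $q=\limsup_Nq_N$. There are continuous even functions $\rho^1,\rho^2:\T\to[0,1]$, nonincreasing on $[0,\beta/2]$, such that for no $\eps>0$ is the following event negligible:
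\begin{equation}\label{eq:pair}
\bigl\{\s^1\in\Omega_\eps(\rho^1),\ \s^2\in\Omega_\eps(\rho^2),\ V\geq q-\eps\bigr\}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $q_N\to q$.

\smallskip
{\noindent\bf Step 1: The perturbation.} For integers $k\geq0$, let
\[
G_k(t)=\frac{\cosh k(\beta/2-|t|)}{\cosh(k\beta/2)},\qquad B_{\ell,k}(t)=\int_\T G_k(t-s)R_{\ell\ell}(t,s)\,ds.
\]
Take independent variables $\theta_{\ell,k}$, uniform on $[1,2]$, and include them in $\E$. Let $\la\cdot\ra'$ be the two-replica Gibbs measure tilted by $e^{\mathcal W}$, where
\[
\mathcal W=N^{3/4}V+\frac{N^{1/2}}2\sum_{\ell=1,2}\sum_{k\geq0}2^{-k}\theta_{\ell,k}\int_\T B_{\ell,k}(t)\,dt.
\]
Tilting increases the mean of $\mathcal W$, and the double sum is bounded. Hence
\begin{equation}\label{eq:V}
\E\la V\ra'\geq q_N-O(N^{-1/4}).
\end{equation}
Variances and covariances below refer to $\la\cdot\ra'$. The derivative of $\la\int B_{\ell,k}\ra'$ in $\theta_{\ell,k}$ is $N^{1/2}2^{-k-1}\Var\int B_{\ell,k}$. Integrating over $[1,2]$ gives
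\begin{equation}\label{eq:var}
\E\Var\int_\T B_{\ell,k}\leq2^{k+2}\beta^2N^{-1/2}.
\end{equation}

{\noindent\bf Step 2: Reflection positivity.} Put $\lambda_{\ell,k}=N^{-1/2}2^{-k}\theta_{\ell,k}$. Let $\phi_{\ell,k,i}$ be independent centered Gaussian processes on $\T$ with covariance $G_k$. They are constant in time for $k=0$, and they are periodic Ornstein-Uhlenbeck processes otherwise. The exponential of the second term of $\mathcal W$ is the average over $\phi$ of
\[
\exp\sum_{\ell,k,i}\sqrt{\lambda_{\ell,k}}\int_\T\phi_{\ell,k,i}(t)\s_i^\ell(t)\,dt.
\]
This extends $\la\cdot\ra'$ to a rotation invariant law of $\Xi=(\s^1,\s^2,\phi)$.

Under the reference law, given $\Xi(0)$ and $\Xi(\beta/2)$, the paths $(\Xi(t))$ and $(\Xi(-t))$, $0\leq t\leq\beta/2$, are independent and identically distributed. Our weight has the form $\exp\int_\T\Psi(\Xi(t))\,dt$, so this remains true under $\la\cdot\ra'$. For a square integrable function $D$, let $c(t)=\la D(\Xi(0))D(\Xi(t))\ra'$, and let $a(t)$ be the conditional mean of $D(\Xi(t))$ given $\Xi(0)$ and $\Xi(\beta/2)$. Then
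\[
c(s+t)=\la a(s)a(t)\ra'\quad\text{for }0\leq s,t\leq\beta/2.
\]
Therefore $c$ is nonnegative and midpoint convex on $[0,\beta]$, and it is symmetric about $\beta/2$.

We use this twice. First take $D=\s_i^\ell$. We find that $\la R_{\ell\ell}(s,t)\ra'=\rho_N^\ell(s-t)$, where $\rho_N^\ell$ is even, nonnegative and nonincreasing on $[0,\beta/2]$.

Next fix $(\ell,k)$, drop these indices, and let $D$ be $\sum_i\s_i\phi_i$ minus its mean. Given the spins, the $\phi_i$ are independent Gaussian processes with mean $\sqrt\lambda\,G*\s_i$ and covariance $G$. The law of total covariance gives
\[
0\leq c(s-t)=\lambda N^2\Cov(B(s),B(t))+NG(s-t)\rho_N(s-t).
\]
Thus $\Cov(B(s),B(t))\geq-2^kN^{-1/2}$. With \eqref{eq:var}, this implies $\E\iint|\Cov(B(s),B(t))|\,ds\,dt\to0$. So for every bounded $v$,
\begin{equation}\label{eq:weak}
\iint v(t)G_k(t-s)\bigl(R_{\ell\ell}(t,s)-\rho_N^\ell(t-s)\bigr)\,ds\,dt\to0\quad\text{in probability under }\E\la\cdot\ra'.
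\end{equation}

{\noindent\bf Step 3: The limit.} By Lemma \ref{lem:jumps}, $R_{\ell\ell}$ and $\rho_N^\ell$ are asymptotically equicontinuous in probability. Along a subsequence, they converge jointly with $V$ in law, in the uniform norm, to continuous limits. Let $\Delta(t,s)$ be the limit of $R_{\ell\ell}(t,s)-\rho_N^\ell(t-s)$. By \eqref{eq:weak}, almost surely $\int G_k(\tau)\Delta(t,t+\tau)\,d\tau=0$ for all $t$ and $k$.

The $G_k$ span the polynomials in $\cosh(\beta/2-|\tau|)$, and these are dense among even continuous functions. Hence $\Delta(t,t+\tau)+\Delta(t,t-\tau)=0$. Since $\Delta$ is symmetric, the function $\Delta_\tau(t)=\Delta(t,t+\tau)$ satisfies $\Delta_\tau(t)+\Delta_\tau(t-\tau)=0$. Its Fourier coefficients obey
\[
(1+e^{-2\pi in\tau/\beta})\widehat\Delta_\tau(n)=0.
\]
For each $n$, the first factor vanishes at only finitely many $\tau$. By continuity, $\Delta=0$.

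The limiting self-overlaps are thus stationary, nonnegative and monotone. By \eqref{eq:V}, the support of their joint law with $V$ contains a point $(\rho^1,\rho^2,v)$ with $v\geq q$. For this point, the probability of \eqref{eq:pair} under $\E\la\cdot\ra'$ is bounded away from zero along the subsequence. Removing the perturbation costs a factor $e^{O(N^{3/4})}$.
\end{proof}

\section{Structure of the Quantum Paramagnetic Regime}\label{sec:QP}

This section proves Proposition \ref{prop:QP}. Rescaling time replaces $(\beta,1,b)$ by $(\beta b,1/b,1)$. We may therefore assume that
\begin{equation}\label{eq:hyp}
b=1,\qquad\beta\geq\beta_1,\qquad J\leq2,\qquad J^2/p\leq\eps_0,\qquad JF'(J+)\leq\beta\eps_0,
\end{equation}
where
\[
F(J)=\beta(f-f_0(1))=\lim_N\frac1N\E\log\int e^{JX_N}d\nu^{\otimes N}\geq0.
\]
Constants depend only on $\beta_1$, and $\eps_0$ is chosen last. Terms $O(\eps)$ may depend on all fixed parameters but not on $N$, and we absorb errors $o(1)$ into them.

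\subsection{The One-spin Problem}

Let $w(t)=\min(|t|,1)$ and $\|L\|_*=\int_\T wL$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:one}
There are universal constants $\delta\in(0,1/2)$ and $C_1\geq1$, and a constant $c_1=c_1(\beta_1)\in(0,1)$, such that the following holds whenever $\|L\|_*\leq2\delta$. Let $G=T(L)$, and let $\beta x$ be the mean number of jumps under $\mu_L$. Then
\begin{enumerate}
\item[$(i)$] $G\geq0$, $\int_\T G\leq C_1$, and $c_1w(t)\leq1-G(t)\leq2|t|$;
\item[$(ii)$] $2x|t|-8t^2\leq1-G(t)\leq2x|t|$;
\item[$(iii)$] $\int\exp(\int_\T h\s\,dt)\,d\mu_L\leq\exp(C_1\|h\|_2^2/2)$ for every $h\in L^2(\T)$.
\end{enumerate}
\end{lemma}

If $\eps_0$ is small, then for even $\rho$,
\begin{equation}\label{eq:closure}
0\leq\rho\leq1-c_1w/2\ \text{ and }\ \int_\T\rho\leq12C_1\quad\Longrightarrow\quad\rho\in\cD.
\end{equation}
Indeed, $\|\xi'(\rho)\|_*\leq2p\int_0^1te^{-c_1(p-1)t/2}dt+12C_1p(1-c_1/2)^{p-2}\leq C/p$.

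In the variable $L=J^2\xi'(\rho)$, the set $\cD$ is weakly compact in $L^2(\T)$. The function $\Lambda$ is weakly continuous there by dominated convergence, and $\int L^{p/(p-1)}$ is weakly lower semicontinuous. So $\cP$ attains its maximum $\cP_*$ on $\cD$.

Let $Q$ be a maximizer, $K=J^2\xi'(Q)$ and $G=T(K)$. By Lemma \ref{lem:one} and \eqref{eq:closure}, $G\in\cD$. Convexity of $\Lambda$ gives
\begin{equation}\label{eq:convex}
\Lambda(L')\geq\Lambda(L)+\frac\beta2\int_\T(L'-L)T(L).
\end{equation}
Consequently,
\[
0\geq\cP(G)-\cP(Q)\geq\frac{\beta J^2}2\int_\T\bigl(\xi(G)-\xi(Q)-\xi'(Q)(G-Q)\bigr).
\]
Since $\xi$ is strictly convex on $[0,1]$, we get $Q=G$ almost everywhere. From now on we identify every maximizer with its continuous version $T(K)$.

\subsection{The Re-centered Model and the Lower Bound}

Define the re-centered Hamiltonian $\widetilde X_N=JX_N-J^2\E X_N^2/2$. By \eqref{eq:cov} and the definition of $\mu_K$, for every maximizer $Q$,
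\begin{equation}\label{eq:recenter}
e^{JX_N}d\nu^{\otimes N}=e^{N(\cP_*+O(\eps))}\,e^{\widetilde X_N}d\mu_K^{\otimes N}\quad\text{on }\Omega_\eps(Q).
\end{equation}
The integral of $e^{\widetilde X_N}$ with respect to $\mu_K^{\otimes N}$ is the likelihood ratio of the tensor with spikes $\s(t)^{\otimes p}$ and prior $\mu_K$. Put $\gamma=1/(8C_1^2)$ and $\|R_{12}\|^2=\iint R_{12}^2$.

\begin{lemma}\label{lem:second}
Let $\eps_0$ be small. Let $Q,Q'$ be maximizers, with kernels $K,K'$. For all small $\eps$,
\[
\E\int_{\Omega_\eps(Q)\times\Omega_\eps(Q')}e^{\widetilde X_N(\s^1)+\widetilde X_N(\s^2)+\gamma N\|R_{12}\|^2/2}\,d\mu_K^{\otimes N}d\mu_{K'}^{\otimes N}\leq e^{O(\eps)N}.
\]
\end{lemma}

\begin{proof}
The Gaussian average of the integrand is $\exp(NJ^2\iint\xi(R_{12})+\gamma N\|R_{12}\|^2/2+O(1))$. We first show that on the domain of integration,
\begin{equation}\label{eq:pvs2}
J^2\iint|R_{12}|^p\leq\frac\gamma2\|R_{12}\|^2.
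\end{equation}
Fix $t$ and let $r(s)=R_{12}(s,t)$. Since the spins are signs,
\begin{equation}\label{eq:triangle}
|r(s)\pm r(s')|\leq1\pm R_{11}(s,s').
\end{equation}
Let $\eps\leq\eta<\min(1/8,c_1/3)$, and let $\mathcal A=\{s:|r(s)|>1-\eta\}$. If $s,s'\in\mathcal A$, then \eqref{eq:triangle} gives $1-Q(s-s')\leq3\eta$. By Lemma \ref{lem:one} $(i)$, the measure of $\mathcal A$ is at most $6\eta/c_1$. If $s\in\mathcal A$, then \eqref{eq:triangle} also gives $|r(s')|\geq1/2$ for $|s-s'|\leq\ell:=\min(1/8,\beta_1/2)$. Thus $\int r^2\geq\ell/2$ unless $\mathcal A$ is empty. In either case,
\[
\int|r|^p\leq\Bigl((1-\eta)^{p-2}+\frac{12\eta}{c_1\ell}\Bigr)\int r^2.
\]
Since $J\leq2$ and $J^2(1-\eta)^{p-2}\leq C(\eta)J^2/p$, we obtain \eqref{eq:pvs2} by choosing $\eta$ and then $\eps_0$.

It remains to integrate $e^{\gamma N\|R_{12}\|^2}$ over $\s^1\in\Omega_\eps(Q)$, with $\s^2\in\Omega_\eps(Q')$ fixed. Divide $\T$ into $d$ arcs of length at most $\eps$. Let $e_1,\dots,e_d$ be their normalized indicators, and let $P$ be the projection onto their span, acting on the first variable of $R_{12}$. By \eqref{eq:triangle}, $|R_{12}-PR_{12}|\leq3\eps$. Hence $\|R_{12}\|^2\leq\|PR_{12}\|^2+9\beta^2\eps^2$. With $(\cdot,\cdot)$ the inner product of $L^2(\T)$,
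\[
N\|PR_{12}\|^2=\sum_{k=1}^d\sum_{i,j}M_{ij}(\s_i^1,e_k)(\s_j^1,e_k),\qquad M_{ij}=\frac{(\s_i^2,\s_j^2)}N.
\]
The matrix $M$ is positive semidefinite with trace $\beta$. Its nonzero eigenvalues are those of the integral operator $R_{22}$, so $\|M\|\leq C_1+\beta\eps\leq2C_1$. Linearize the quadratic form with independent vectors $z_k\sim\mathcal N(0,M)$, and apply Lemma \ref{lem:one} $(iii)$ at each site. As $2\gamma C_1\|M\|\leq1/2$,
\[
\int e^{\gamma N\|PR_{12}\|^2}d\mu_K^{\otimes N}\leq\E e^{\gamma C_1\sum_k|z_k|^2}=\det(1-2\gamma C_1M)^{-d/2}\leq e^{2\gamma C_1\beta d}.
\]
This bound does not depend on $N$.
\end{proof}

Let $\mathcal L_N=\int_{\Omega_\eps(Q)}e^{\widetilde X_N}d\mu_K^{\otimes N}$. Since $Q=T(K)$, the law of large numbers and Lemma \ref{lem:jumps} give $\E\mathcal L_N=\mu_K^{\otimes N}(\Omega_\eps(Q))\to1$. Lemma \ref{lem:second} and the Paley-Zygmund inequality give $\PP(\mathcal L_N\geq1/4)\geq e^{-O(\eps)N}$. Comparing with \eqref{eq:conc} and using \eqref{eq:recenter}, we get $F(J)\geq\cP_*-O(\sqrt\eps)$. Hence
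\begin{equation}\label{eq:lower}
F(J)\geq\cP_*.
\end{equation}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:upper}
Let $\eps_0$ be small. Let $\rho:\T\to[0,1]$ be continuous, even, and nonincreasing on $[0,\beta/2]$. Suppose that $\Omega_\eps(\rho)$ is not negligible for any $\eps>0$. Then $\rho$ is a maximizer of $\cP$ on $\cD$, and $F(J)=\cP_*$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_\eps(\rho)$. We use two facts. First, suppose that $\int_\Omega e^{JX_N}d\nu^{\otimes N}\leq e^{Na}$ outside an event of exponentially small probability. Then $F(J)\leq a$, since otherwise \eqref{eq:conc} would make $\Omega$ negligible. Second, for every bounded even $L\geq0$,
\begin{equation}\label{eq:chernoff}
\frac1N\log\nu^{\otimes N}(\Omega)\leq\Lambda(L)-\frac\beta2\int_\T L\rho+O(\eps).
\end{equation}

{\noindent\bf Step 1: Short times.} For $0<\theta<1$, H\"older's inequality gives
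\[
\int_\Omega e^{JX_N}d\nu^{\otimes N}\leq\nu^{\otimes N}(\Omega)^\theta\Bigl(\int e^{JX_N/(1-\theta)}d\nu^{\otimes N}\Bigr)^{1-\theta}.
\]
Use the two facts and $F\geq0$, then let $\eps\downarrow0$ and $\theta\downarrow0$. By \eqref{eq:hyp},
\[
\frac\beta2\int_\T L\rho-\Lambda(L)\leq JF'(J+)\leq\beta\eps_0.
\]
If $\|L\|_*=\delta$, then \eqref{eq:convex} with $L'=0$ and Lemma \ref{lem:one} give $\Lambda(L)\leq\frac\beta2\int L(1-c_1w)$. Letting $L$ concentrate at $\pm t\neq0$, we find $(\rho(t)-1)/w(t)+c_1\leq2\eps_0/\delta$. For small $\eps_0$, this yields
\begin{equation}\label{eq:short}
\rho\leq1-c_1w/2.
\end{equation}

{\noindent\bf Step 2: Long times.} We claim that $\int_\T\rho<A:=4C_1$. Suppose not. Choose $\tau\leq\beta/2$ with $\int_{-\tau}^\tau\rho=A$, and set
\[
\varphi=\frac1{2\tau}1_{[-\tau,\tau]},\qquad r=\int_\T\varphi\rho=\frac A{2\tau},\qquad\rho_0=\rho\,1_{\{|t|\leq3\tau\}}.
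\]
Then $\tau\geq2$, so \eqref{eq:short} gives $r\leq1-c_1/4$. By monotonicity, $\rho(\tau)\leq r$, $\varphi*\rho\leq r$, and $\int\rho_0\leq3A$. In particular, $\rho_0\in\cD$ by \eqref{eq:closure}.

Let $m=\varphi*\s$, and split $X_N=X'+X''$ with $X''=\int_\T U(m(t))\,dt$. On $\Omega$ we have $|m(t)|^2/N\leq r+\eps$. So on the event \eqref{eq:norm},
\begin{equation}\label{eq:slow}
X''\leq2\sqrt p\,\beta N(r+\eps)^{p/2}.
\end{equation}
By \eqref{eq:cov}, on $\Omega$,
\[
\frac{\E X'^2}{\beta N}=\int_\T\bigl(\xi(\rho)-2\xi(\varphi*\rho)+\xi(\varphi*\varphi*\rho)\bigr)dt+O(\eps).
\]
For $|t|\leq3\tau$, the integrand is at most $\xi(\rho)+r^p$. To handle the other times, let $k(s)=\xi(\rho(\min(s,\beta/2)))$, which is nonincreasing in $s\geq0$. For $|t|>3\tau$, all three values of $\xi$ in the integrand lie between $k(|t|+2\tau)$ and $k(|t|-2\tau)$. So the integrand is at most $2(k(|t|-2\tau)-k(|t|+2\tau))$. This telescopes, and its integral over $\{|t|>3\tau\}$ is at most $16\tau k(\tau)\leq16\tau r^p$. Altogether, since $22\tau r^p=11Ar^{p-1}$,
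\begin{equation}\label{eq:fast}
\frac{\E X'^2}{\beta N}\leq\int_\T\xi(\rho_0)+11Ar^{p-1}+O(\eps).
\end{equation}

We apply \eqref{eq:chernoff} with $L=J^2\xi'(\rho_0)+\delta\varphi$, for which $\|L\|_*\leq2\delta$. By \eqref{eq:convex} and Lemma \ref{lem:one},
\[
\Lambda(L)-\Lambda(J^2\xi'(\rho_0))\leq\frac{\beta\delta}2\int_\T\varphi\,T(L)\leq\frac{\beta\delta C_1}{4\tau}=\frac{\beta\delta r}8,
\]
while $\int L\rho=J^2p\int\xi(\rho_0)+\delta r$. Now bound $\int_\Omega e^{JX'}d\nu^{\otimes N}$ through its expectation, using Markov's inequality and \eqref{eq:fast}. Add \eqref{eq:slow} and let $\eps\downarrow0$. The result is
\[
F(J)\leq\cP(\rho_0)-\beta r\Bigl(\frac{3\delta}8-6AJ^2r^{p-2}-2J\sqrt p\,r^{p/2-1}\Bigr).
\]
Because $r\leq1-c_1/4$, the last two terms in the parentheses are at most $CJ^2/p$ and $CJ/\sqrt p$. For small $\eps_0$ we get $F(J)<\cP_*$, contrary to \eqref{eq:lower}. This proves the claim.

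\smallskip
{\noindent\bf Step 3: Conclusion.} By Steps 1 and 2 and \eqref{eq:closure}, $\rho\in\cD$. Bound $\int_\Omega e^{JX_N}d\nu^{\otimes N}$ through its expectation, and use \eqref{eq:chernoff} with $L=J^2\xi'(\rho)$. This gives $F(J)\leq\cP(\rho)\leq\cP_*$. By \eqref{eq:lower}, both inequalities are equalities.
\end{proof}

\subsection{Proof of Proposition \ref{prop:QP}}

{\noindent\bf The free energy.} Let $\rho^1,\rho^2$ be given by Proposition \ref{prop:self}. Lemma \ref{lem:upper} applies to each of them. This proves \eqref{eq:QP}, and shows that both functions are maximizers.

\smallskip
{\noindent\bf The order parameter.} Suppose that $q=\limsup_Nq_N>0$. On the event \eqref{eq:pair}, the inequality \eqref{eq:triangle} gives $|R_{12}(s,t)-R_{12}(t,t)|\leq2|s-t|+\eps$. Since $V\geq q-\eps$, there is $a>0$ such that $\|R_{12}\|^2\geq a$ on this event for all small $\eps$. By \eqref{eq:recenter} and Lemma \ref{lem:second}, the two-replica partition function restricted to \eqref{eq:pair} has expectation at most
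\[
\exp N\bigl(2F(J)-\gamma a/2+O(\eps)\bigr).
\]
By \eqref{eq:conc}, the event is then negligible for small $\eps$. This contradicts Proposition \ref{prop:self}, so $q_N\to0$.

\smallskip
{\noindent\bf The expansion.} Let $x_0=\tanh\beta$ and $Q_0=T(0)$. Then $Q_0(t)=\cosh(\beta-2|t|)/\cosh\beta\geq1-2x_0|t|$. Since $Q_0\in\cD$, the inequality \eqref{eq:convex} with $L=0$ gives
\[
\frac{\cP_*}\beta\geq\frac{J^2}2\int_\T Q_0^p\geq\frac{J^2}{2px_0}-\frac{CJ^2}{p^2}.
\]
For the converse, let $Q$ be a maximizer with kernel $K$. Let $n$ denote the number of jumps of a path, and let $\beta x$ be its mean under $\mu_K$. Since $Q=T(K)$,
\[
\cP_*=\frac{\beta J^2}2\int_\T Q^p-D(\mu_K\|\nu),
\]
where $D$ is the relative entropy. Lemma \ref{lem:one} gives $x\geq c_1/2$. For $|t|\leq c_1/16$ it gives
\[
Q(t)^p\leq e^{-2px|t|+8pt^2}\leq e^{-2px|t|}+8pt^2e^{-px|t|},
\]
and for the other $t$ it gives $Q^p\leq(1-c_1^2/16)^{p-1}Q$. Hence $\int Q^p\leq1/(px)+C/p^2$. Next, for $\lambda\geq0$,
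\[
\log\int e^{-\lambda n}d\nu=\log\frac{\cosh(\beta e^{-\lambda})}{\cosh\beta}\leq-\lambda\beta x_0+\beta\lambda^2,
\]
because the second derivative in $\lambda$ is at most $2\beta$. The variational formula for the relative entropy now gives $D(\mu_K\|\nu)\geq\beta(x_0-x)_+^2/4$. Therefore
\[
\frac{\cP_*}\beta\leq\frac{J^2}{2px_0}+\frac{CJ^2(x_0-x)_+}p-\frac{(x_0-x)_+^2}4+\frac{CJ^2}{p^2}\leq\frac{J^2}{2px_0}+\frac{C'J^2}{p^2}.
\]
Undoing the rescaling multiplies the free energy by $b$ and replaces $(\beta,J)$ by $(\beta b,1/b)$. This gives the stated estimate. \qed

\appendix

\section{Proof of Lemma \ref{lem:one}}

The measure $\mu_L$ is the limit, as the mesh $a$ tends to zero, of ferromagnetic Ising models on a grid in $\T$. Neighboring points have coupling $-\frac12\log\tanh a$, and each pair of cells has an additional coupling equal to the integral of $L(s-t)$ over their product. We use the random-cluster representation and its comparison inequalities \cite[Theorem 3.21]{Grim}. For the continuum form, see Aizenman-Klein-Newman \cite{AKN}.

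In this representation the circle is cut at random points, and some pairs of points are joined by bonds. Each cluster receives an independent uniform sign. Thus $G(t)$ is the probability that $0$ and $t$ are connected, and every jump occurs at a cut. The comparison inequalities give two facts.
\begin{enumerate}
\item[(a)] The cuts are dominated by a Poisson process of rate $2$.
\item[(b)] $G\leq\bar G$, where $\bar G(t)$ is the connection probability in the independent model. In that model, cuts have rate $1$ and unordered bonds $\{s,t\}$ have intensity $2L(s-t)$.
\end{enumerate}

Fact (a) gives $1-G(t)\leq2|t|$. Let $n_t$ be the number of jumps in an arc of length $|t|$. Then $1-G(t)=2\mu_L(n_t\text{ is odd})$, and
\[
n_t-n_t(n_t-1)\leq1_{\{n_t\text{ is odd}\}}\leq n_t.
\]
By (a), the mean of $n_t(n_t-1)$ is at most $4t^2$. This proves $(ii)$.

Next let $0<t\leq\beta/2$ and $\ell=\min(1,\beta_1/2)$. In the independent model, suppose that both $(0,w(t))$ and $(-\ell,0)$ contain a cut. The uncut arc around $0$ then has length at most $2$ and does not contain $t$. Bonds that leave this arc have total intensity at most $2\int\min(|s|,2)L(s)\,ds\leq8\delta\leq4$. Hence
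\[
1-G(t)\geq(1-e^{-w(t)})(1-e^{-\ell})e^{-4}\geq c_1w(t).
\]

To bound $\int G$, call a bond short if its length is at most $1$. Let $G_s$ be the connection probability in the independent model when only short bonds are kept. The short bonds passing over a given point have intensity at most $\|L\|_*\leq1$. Call a unit interval blocked if it contains a cut and no short bond passes over its first cut. This has probability at least $c=(1-e^{-1})e^{-1}$, independently for intervals at distance at least $2$ from each other. If both arcs from $0$ to $t$ contain a blocked interval, then $0$ and $t$ are disconnected. Thus
\[
G_s(t)\leq2(1-c)^{\lfloor|t|/3\rfloor},
\]
and $\int G_s\leq C_0$ for a universal constant $C_0\geq1$. Decompose a connection at its first long bond and apply the BK inequality. With $L_1=L1_{\{|t|>1\}}$, we obtain
\[
\bar G\leq G_s+G_s*(2L_1)*\bar G.
\]
Since $\int L_1\leq2\delta$, integration gives $\int\bar G\leq C_0+4\delta C_0\int\bar G$. The choice $\delta=1/(8C_0)$ and $C_1=2C_0$ completes the proof of $(i)$.

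Finally, odd correlations vanish under $\mu_L$. By Griffiths' inequality and Newman's Gaussian inequality \cite{Newman}, a correlation of order $2k$ is nonnegative and is at most the sum, over all pairings, of the products of two-point functions. Hence
\[
\int\Bigl(\int_\T h\s\,dt\Bigr)^{2k}d\mu_L\leq(2k-1)!!\,\bigl(|h|,G*|h|\bigr)^k\leq(2k-1)!!\,\bigl(C_1\|h\|_2^2\bigr)^k.
\]
Summing the exponential series proves $(iii)$. \qed

\end{document}
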